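\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Theorem \ref{main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}

\newenvironment{pf}[1]{\begin{proof}\renewcommand{\qedsymbol}{$\blacktriangle_{\ref{#1}}$}}{\end{proof}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\K}{\mathcal K}
\newcommand{\X}{\mathcal X}
\newcommand{\Tbin}{T_{\mathrm{bin}}}
\newcommand{\tupof}[2]{\langle\, #1 \mid #2 \,\rangle}
\newcommand{\setof}[2]{\{\, #1 \mid #2 \,\}}

\title[Universality at successors of singulars]{An obstruction to universality at successors of singular cardinals}
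\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\mu$ be a strong limit singular cardinal of uncountable cofinality, and suppose that $\mu^+\nrightarrow[\mu^+]^2_\mu$. A universal graph on $\mu^+$ is known to be compatible with $2^\mu>\mu^+$. We prove in ZFC that each of the following exists in $\mu^+$ only if $2^\mu=\mu^+$: an isometrically universal Banach space, a universal group, a universal Boolean algebra, and a universal model of a certain simple theory of size $\cf(\mu)$.

The colouring hypothesis holds below the first weakly inaccessible cardinal, and after any $\mu^+$-cc forcing which singularises $\mu$. In particular, the question of Po\'or and Shelah whether their theorem on graphs extends to simple theories has a negative answer. For countable cofinality we show that a countable simple theory has no universal model in the Prikry extensions which they use.
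\end{abstract}

\maketitle

\section*{Introduction}

If $2^\mu=\mu^+$ then every complete theory of size at most $\mu$ with infinite models has a saturated, and so universal, model of size $\mu^+$. When $\mu$ is a strong limit singular cardinal and $2^\mu>\mu^+$, the existence of universal models in $\mu^+$ has become the usual test of how much can be arranged by forcing at a singular cardinal.

For graphs a great deal can be arranged. D\v zamonja and Shelah \cite{DS} obtained $\mu^{++}$ jointly universal graphs on $\mu^+$, with $2^\mu$ large and $\cf(\mu)=\omega$. Cummings, D\v zamonja, Magidor, Morgan and Shelah \cite{CDMMS} built a framework which does this for any cofinality, and their method was brought down to $\aleph_\omega$ and $\aleph_{\omega_1}$ in \cite{CDM} and \cite{Davis}. Po\'or and Shelah \cite{PS} then replaced the family by a single graph. Already \cite{DS} raises the problem of which other theories behave like graphs. In \cite[\S1]{PS} the question is asked specifically for simple and for $\mathrm{NSOP}_2$ theories of size less than $\mu$.

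The standard negative results do not reach this cardinal. The club guessing method of Kojman and Shelah \cite{KS} applies to a regular $\lambda$ when $\nu^+<\lambda<2^\nu$ for some $\nu$, and there is no such $\nu$ when $\lambda$ is the successor of a strong limit singular cardinal. The method has been adapted to Banach spaces \cite{SU} and to groups \cite{ShGroup}, and the successor case is singled out as open in \cite{ShGroup}. The theorem on the oak property near a singular $\mu$ in \cite[Corollary 2.9]{DSoak} likewise assumes $\lambda>\mu^+$.

Two statements about $\mu^+$ itself come closest to ours. Po\'or and Shelah \cite[\S1]{PS} prove that there is no universal graph with $\mu$ fixed edge colours; here the language has size $\mu$. Shelah remarks without proof in \cite[\S0]{ShNew} that the example constructed in \cite{ShSing} also works at $\mu^+$. We use neither statement.

We find an obstruction at $\mu^+$ which applies to familiar classes, and even to a simple theory. Let $T_\theta$ be the theory of a random graph together with $\theta$ generic unary functions into it. Let $\Tbin$ be the theory of a generic binary operation. The first is simple, and the second is countable and $\mathrm{NSOP}_1$; see \S\ref{classes}.

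\begin{maintheorem}
Suppose $\mu$ is a strong limit singular cardinal of uncountable cofinality $\theta$, and $\mu^+\nrightarrow[\mu^+]^2_\mu$. The following are equivalent.
\begin{enumerate}
\item $2^\mu=\mu^+$.
\item $T_\theta$ has a universal model of size $\mu^+$.
\item $\Tbin$ has a universal model of size $\mu^+$.
\item There is a universal group of size $\mu^+$.
\item There is a universal Boolean algebra of size $\mu^+$.
\item There is an isometrically universal Banach space of density $\mu^+$.
\end{enumerate}
\end{maintheorem}

The colouring hypothesis is automatic for $\mu=\aleph_{\omega_1}$, and it holds in the models of \cite{CDMMS}. Its failure would imply that every stationary subset of $\mu^+$ reflects. So the passage from a small family to a single model, which \cite{PS} achieves for graphs, is impossible in that setting for each of the five classes above.

The proof plays two facts against each other.
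\begin{itemize}
\item Given a candidate $X$ for a universal model, a strong colouring yields a graph on $\mu^+$ whose embeddings into $X$ can lower only boundedly many vertices.
\item $X$ accounts for only $\mu^+$ many $\theta$-sequences of ordinals. When $2^\mu>\mu^+$, these stay away from certain intervals whose upper ends lie in a given club. An embedding must send the points of such an interval downwards.
\end{itemize}
Thus we never need to guess a large subset of a club. A sequence of $\theta$ points is enough.

Our results stop short of a complete solution in three ways. We do not remove the colouring hypothesis. In countable cofinality we treat only a class of Prikry extensions (Theorem \ref{countable}). The method says nothing about linear orders or triangle-free graphs.

In \S\ref{colourings} we construct the graph. The main combinatorial result is in \S\ref{intervals}, and its analogue for Prikry forcing is in \S\ref{prikry}. In \S\ref{classes} we describe the classes to which these results apply, and in \S\ref{proofs} we prove the theorems.

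\subsection*{Notation}
Throughout, $\mu$ is a strong limit singular cardinal, $\theta=\cf(\mu)$ and $\lambda=\mu^+$. So $\mu^{<\theta}=\mu$ and $\mu^\theta=2^\mu$. We fix an increasing continuous sequence of cardinals $\tupof{\mu_i}{i<\theta}$ cofinal in $\mu$, and a surjection $\pi_\delta:\mu\to\delta$ for each $0<\delta<\lambda$. The set of functions from $I$ to $J$ is ${}^IJ$.

The relation $\lambda\nrightarrow[\lambda]^2_\mu$ says that some $c:[\lambda]^2\to\mu$ takes every value on $[A]^2$ for every unbounded $A\subseteq\lambda$.

Embeddings are elementary for models of a complete theory, linear and isometric for real Banach spaces, and injective homomorphisms for algebras. A family of members of a class, each of size at most $\lambda$, is \emph{jointly universal} if every member of the class of size at most $\lambda$ embeds into one of them. For Banach spaces we read density in place of size. When $\theta>\omega$ we have $\lambda^{\aleph_0}=\lambda$, so a Banach space of density at most $\lambda$ has size at most $\lambda$.

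\section{Some consequences of a strong colouring}\label{colourings}

We use the following known results; \cite{Eisworth} is a survey.

\begin{theorem}[Todor\v cevi\'c \cite{Todorcevic}, Shelah \cite{ShCA}]\label{known}
If $\lambda$ has a non-reflecting stationary subset, or if $\mu$ is below the first weakly inaccessible cardinal, then $\lambda\nrightarrow[\lambda]^2_\lambda$. In particular $\lambda\nrightarrow[\lambda]^2_\mu$.
\end{theorem}

\begin{observation}\label{ccext}
Suppose $\mu$ is regular in $V$ and singular in a $\mu^+$-cc generic extension. The set $S$ of ordinals below $\mu^+$ of $V$-cofinality $\mu$ remains stationary. Every limit $\beta<\mu^+$ has, in $V$, a club subset disjoint from $S$. So $S$ does not reflect, and Theorem \ref{known} applies in the extension.
\end{observation}

\begin{definition}
A function $f:\lambda\to\lambda$ is \emph{ascending} if $f(\eta)\ge\eta$ for all sufficiently large $\eta<\lambda$.
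\end{definition}

The next lemma is a diagonalisation along the colours, in the usual manner of applications of square bracket relations.

\begin{lemma}\label{graph}
Suppose $\lambda\nrightarrow[\lambda]^2_\mu$, and let $\tupof{R_w}{w<\lambda}$ be binary relations on $\lambda$. There is a graph $G$ on $\lambda$ with the following property. If $w<\lambda$ and $f:\lambda\to\lambda$ satisfy
\[
\{\eta,\eta'\}\in G\iff R_w(f(\eta),f(\eta'))\qquad\text{for all }\eta<\eta'<\lambda,
\]
then $f$ is ascending.
\end{lemma}

\begin{pf}{graph}
Let $c:[\lambda]^2\to\mu\times\mu$ take every value on every unbounded set. For $0<\eta<\eta'$ with $c(\{\eta,\eta'\})=(j,k)$, put
\[
\{\eta,\eta'\}\in G\iff \neg R_{\pi_\eta(k)}(\pi_\eta(j),\pi_{\eta'}(j)).
\]
Let $w$ and $f$ be as in the statement, and suppose $f(\eta)<\eta$ for unboundedly many $\eta$. Since $\lambda$ is regular and greater than $\mu$, there are $j,k<\mu$ and an unbounded $A\subseteq\lambda$ such that $f(\eta)=\pi_\eta(j)$ and $w=\pi_\eta(k)$ for all $\eta\in A$. Choose $\eta<\eta'$ in $A$ with colour $(j,k)$. Then $\{\eta,\eta'\}\in G$ if and only if $\neg R_w(f(\eta),f(\eta'))$, a contradiction.
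\end{pf}

\section{Escaping a small family of sequences}\label{intervals}

\begin{definition}
$(*)_\mu$ is the following statement. For every $\B\subseteq{}^\theta\lambda$ of size at most $\lambda$ there is $\A\subseteq{}^\theta\lambda$ of size at most $\lambda$ such that, whenever $\tupof{f_i}{i<\theta}$ is a sequence of ascending functions, there is $a\in\A$ with
\[
\tupof{f_i(a(i))}{i<\theta}\notin\B.
\]
\end{definition}

The proof that follows combines two classical ideas. One is Shelah's device of pushing ordinals down into a club \cite{ShCA}. The other is the well-foundedness of the ordinal functions modulo the club filter, as exploited by Galvin and Hajnal \cite{GH}.

\begin{theorem}\label{escape}
If $\theta>\omega$ and $2^\mu>\lambda$, then $(*)_\mu$ holds.
\end{theorem}

\begin{pf}{escape}
Suppose $\B$ is a counterexample, and let $\chi$ be a large regular cardinal. We choose an increasing sequence $\tupof{M_k}{k<\omega}$ of elementary submodels of $H(\chi)$, each of size $\lambda$. We arrange that $\lambda+1\subseteq M_0$, and that $\B$ and the sequences fixed in the introduction belong to $M_0$. An element of $M_k$ of size at most $\lambda$ is then a subset of $M_k$. In particular $\B\subseteq M_0$ and $H(\mu)\subseteq M_0$.

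Given $M_k$, let $\A_k=M_k\cap{}^\theta\lambda$, and enumerate it as $\tupof{a^k_\zeta}{\zeta<\lambda}$. By the choice of $\B$ there are ascending functions $\tupof{f^k_i}{i<\theta}$ such that
\begin{equation}\label{into}
\tupof{f^k_i(a(i))}{i<\theta}\in\B\qquad\text{for all }a\in\A_k.
\end{equation}
Fix $\eta_k<\lambda$ such that $f^k_i(\eta)\ge\eta$ for all $i<\theta$ and all $\eta\ge\eta_k$. Let $E_k$ be the club of ordinals in $(\eta_k,\lambda)$ which are closed under all the $f^k_i$. Choose $M_{k+1}$ to contain $E_k$ and the enumeration of $\A_k$.

Let $\A=\bigcup_{k<\omega}\A_k$ and $E=\bigcap_{k<\omega}E_k$.

\begin{claim}\label{new}
There is $e\in{}^\theta E$ which agrees with no member of $\A$ on an unbounded subset of $\theta$.
\end{claim}

\begin{pf}{new}
Fix an injection $h:{}^{<\theta}\mu\to E$. For $x\in{}^\theta\mu$ let $e_x(i)=h(x\restriction i)$. For each $a\in\A$ and each unbounded $Z\subseteq\theta$, at most one $x$ has $e_x\restriction Z=a\restriction Z$. There are only $\lambda$ such pairs $(a,Z)$, whereas $\mu^\theta>\lambda$.
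\end{pf}

Fix such an $e$. We look for a member of $\A$ which lies above $e$ and is as low as possible.

\begin{claim}\label{least}
There are a stationary $Z\subseteq\theta$ and $g\in\A$ such that $e(i)\le g(i)$ for all $i\in Z$, and such that for every $a\in\A$ the set
\[
\setof{i\in Z}{e(i)\le a(i)<g(i)}
\]
is non-stationary.
\end{claim}

\begin{pf}{least}
For $0<\delta<\lambda$ and $i<\theta$ let
\[
S_\delta(i)=\setof{a^k_\zeta(i)}{k<\omega,\ \zeta\in\pi_\delta[\mu_i]}.
\]
Let $g_\delta(i)$ be the least member of $S_\delta(i)\cup\{\lambda\}$ which is at least $e(i)$. Say that $a$ is \emph{listed below $\delta$} if $a=a^k_\zeta$ for some $k<\omega$ and $\zeta<\delta$. In that case $a(i)\in S_\delta(i)$ for all sufficiently large $i$.

The functions $g_\delta$ need not belong to $\A$, but they do so locally:
\begin{itemize}
\item[$(\dagger)$] If $Z$ is stationary and $g_\delta(i)<\lambda$ for all $i\in Z$, then $g_\delta$ agrees with a member of $\A$ on a stationary subset of $Z$.
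\end{itemize}
To see this, for each limit $i\in Z$ choose $k_i<\omega$ and $\xi_i<\mu_i$ such that
\[
g_\delta(i)=a^{k_i}_{\pi_\delta(\xi_i)}(i).
\]
By continuity $\xi_i<\mu_j$ for some $j<i$. By Fodor's lemma, and as $\theta>\omega$, there are a stationary $Z'\subseteq Z$, $k<\omega$ and $j<\theta$ such that $k_i=k$ and $\xi_i<\mu_j$ for all $i\in Z'$. The sequence $\tupof{\xi_i}{i\in Z'}$ belongs to $H(\mu)$, and so to $M_0$. Hence $g_\delta\restriction Z'\in M_{k+1}$. Extending it by zeros gives the required member of $\A$.

Now suppose the claim fails. We choose $\delta_n<\lambda$ for $n<\omega$, so that $g_{\delta_0}<\lambda$ on a club and $g_{\delta_{n+1}}<g_{\delta_n}$ on a club. The intersection of these clubs is non-empty, so this yields an infinite descending sequence of ordinals.

Choose $\delta_0$ so that a constant function with value above the range of $e$ is listed below $\delta_0$. Suppose $\delta_n$ has been chosen; note that $g_{\delta_n}<\lambda$ on a club. Let $Z\subseteq\theta$ be stationary. By $(\dagger)$ there are a stationary $Z'\subseteq Z$ and $g\in\A$ which agrees with $g_{\delta_n}$ on $Z'$. The pair $(Z',g)$ does not witness the claim. So there is $a_Z\in\A$ such that
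\begin{equation}\label{lower}
e(i)\le a_Z(i)<g_{\delta_n}(i)\qquad\text{for stationarily many }i\in Z.
\end{equation}
As $2^\theta<\lambda$, we may choose $\delta_{n+1}$ so that all the $a_Z$ are listed below it.

Suppose that $Z=\setof{i<\theta}{g_{\delta_{n+1}}(i)\ge g_{\delta_n}(i)}$ were stationary. For a sufficiently large $i\in Z$ as in \eqref{lower} we would have
\[
g_{\delta_{n+1}}(i)\le a_Z(i)<g_{\delta_n}(i),
\]
contrary to $i\in Z$. So $\delta_{n+1}$ is as required.
\end{pf}

Fix $Z$ and $g$ as in Claim \ref{least}. By Claim \ref{new} we may remove a bounded set from $Z$ and assume that $e(i)<g(i)$ for all $i\in Z$. Fix $k$ with $g\in M_k$, and note that $Z\in M_0$.

We first check that $g$ mostly takes values in $E_k$. The function $g'(i)=\sup(E_k\cap g(i))$ belongs to $\A_{k+1}$. Since $e(i)\in E_k$, we have $e(i)\le g'(i)\le g(i)$ for $i\in Z$. By Claim \ref{least}, $g'(i)=g(i)$ for all but non-stationarily many $i\in Z$. For these $i$ we have $g(i)\in E_k$.

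Next, consider the following property of a function $y\in{}^\theta\lambda$:
\begin{itemize}
\item[$(\ddagger)$] $y(i)<g(i)$ for all $i\in Z$, and for each $b\in\B$ the set of $i\in Z$ with $y(i)\le b(i)<g(i)$ is non-stationary.
\end{itemize}
The function $e$ has this property, because $\B\subseteq\A$. The parameters $Z$, $g$ and $\B$ are in $M_k$, so some $y\in\A_k$ has it too. For $i\in Z$ we have $\eta_k<e(i)<g(i)$. Hence we may replace $y$ by the function $i\mapsto\max(y(i),\eta_k)$, which also lies in $\A_k$ and satisfies $(\ddagger)$.

Let $b(i)=f^k_i(y(i))$ for $i<\theta$. By \eqref{into}, $b\in\B$. Since $y(i)\ge\eta_k$ we have $y(i)\le b(i)$ for all $i$. Whenever $i\in Z$ and $g(i)\in E_k$, the ordinal $g(i)$ is closed under $f^k_i$, and so $b(i)<g(i)$. Thus $y(i)\le b(i)<g(i)$ for stationarily many $i\in Z$, contradicting $(\ddagger)$.
\end{pf}

\section{Prikry forcing}\label{prikry}

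Claim \ref{least} depends on $\theta$ being uncountable. In suitable Prikry extensions the generic sequence provides a substitute. We use the basic properties of Prikry forcing as given in \cite{Gitik}.

\begin{proposition}\label{prikrystar}
Let $U$ be a normal measure on $\kappa$, with ultrapower map $j$, and suppose $\cf(j(\kappa))>\kappa^+$. Then $(*)_\kappa$ holds after Prikry forcing with $U$.
\end{proposition}

\begin{pf}{prikrystar}
Here $\mu=\kappa$, $\theta=\omega$ and $\lambda=\kappa^+$. Let $\tupof{\kappa_n}{n<\omega}$ be the Prikry sequence. We first show that any $\lambda$ members of $\prod_n\kappa_n$ are eventually dominated by a single member.

Let $\dot x$ name a member of this product. Let $s$ be a stem of length $n$, and let $\alpha$ be above $s$. Some condition with stem $s^\frown\langle\alpha\rangle$ decides $\dot x(n)$, and the value is less than $\alpha$. By normality this value is a constant $v(s)$ for $U$-almost all $\alpha$. Taking a diagonal intersection, every condition has a direct extension forcing that $\dot x(n)=v(\kappa_0,\dots,\kappa_{n-1})$ for all large $n$.

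It follows that for each $x$ in the product there is $h:\kappa\to\kappa$ in $V$ with $x(n)\le h(\kappa_{n-1})$ for all large $n$. By the $\lambda$-chain condition, for $\lambda$ many $x$ we may take the functions $h$ from a set of size $\lambda$ in $V$. By hypothesis this set has an upper bound $h^*:\kappa\to\kappa$ modulo $U$. For large $n$ we have $h^*(\kappa_{n-1})<\kappa_n$, and $n\mapsto h^*(\kappa_{n-1})$ eventually dominates all the given $x$.

Now let $S$ be the set of $\delta<\lambda$ of $V$-cofinality $\kappa$. For $\delta\in S$ fix in $V$ an increasing, continuous and cofinal map $c_\delta:\kappa\to\delta$. Let $\B\subseteq{}^\omega\lambda$ have size at most $\lambda$.

Fix $\delta\in S$. If $b\in\B$ and $b(n)<c_\delta(\kappa_n)$, then $b(n)<c_\delta(\xi)$ for some $\xi<\kappa_n$. By what we have just proved, there is $x_\delta\in\prod_n\kappa_n$ such that, setting $y_\delta(n)=c_\delta(x_\delta(n))$, for each $b\in\B$ we have
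\begin{equation}\label{gap}
b(n)\notin[\,y_\delta(n),c_\delta(\kappa_n)\,)\qquad\text{for all large }n.
\end{equation}
We may take $x_\delta(n)\ge\kappa_{n-1}$ for $n>0$, so that $y_\delta(n)$ converges to $\delta$. Let $\A=\setof{y_\delta}{\delta\in S}$.

Suppose $\tupof{f_n}{n<\omega}$ are ascending, and fix $\eta^*<\lambda$ such that $f_n(\eta)\ge\eta$ for all $n$ and all $\eta\ge\eta^*$. By the chain condition there is a club $E\in V$ of ordinals closed under every $f_n$. Choose a limit point $\delta$ of $E$ with $\delta\in S$ and $\delta>\eta^*$. The set of $\xi<\kappa$ with $c_\delta(\xi)\in E$ is a club in $V$, so it contains all but finitely many $\kappa_n$. Hence for all large $n$
\[
y_\delta(n)\le f_n(y_\delta(n))<c_\delta(\kappa_n).
\]
By \eqref{gap}, the sequence $\tupof{f_n(y_\delta(n))}{n<\omega}$ is not in $\B$.
\end{pf}

\begin{observation}\label{ppoint}
The measures used for Prikry forcing in \cite[\S2]{PS} have the property that any $\kappa^+$ members of $U$ have a pseudo-intersection in $U$. This implies $\cf(j(\kappa))>\kappa^+$. Indeed, given $\kappa^+$ functions from $\kappa$ to $\kappa$, take $B\in U$ almost contained in the set of closure points of each of them. Then $\alpha\mapsto\min(B\setminus(\alpha+1))$ eventually dominates them all.
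\end{observation}

\section{The classes, and useful properties of them}\label{classes}

\begin{definition}
Consider structures with two sorts $P$ and $Q$, a graph relation $R$ on $Q$, and functions $F_i:P\to Q$ for $i<\theta$. The theory $T_\theta$ says that $(Q,R)$ is a model of the theory of the random graph, and that for distinct $i_1,\dots,i_n$ and any $q_1,\dots,q_n\in Q$ there are infinitely many $p\in P$ with $F_{i_l}(p)=q_l$ for all $l\le n$.
\end{definition}

A back-and-forth argument in each finite sublanguage shows that $T_\theta$ is complete and eliminates quantifiers. Every structure of the kind just described, of size at most $\lambda$, extends to a model of $T_\theta$ of size $\lambda$.

The theory $T_\theta$ is simple. Write $\langle A\rangle$ for the substructure generated by $A$, and declare $A$ and $B$ independent over $C$ when $\langle AC\rangle\cap\langle BC\rangle=\langle C\rangle$. This relation satisfies the axioms of Kim and Pillay \cite{KP}. The independence theorem holds as it does for the random graph: the functions are unary, and edges between distinct pairs of vertices may be chosen freely.

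We write $\Tbin$ for the model completion of the empty theory in the language with one binary function symbol. It is $\mathrm{NSOP}_1$ by a theorem of Kruckman and Ramsey \cite{KR}. Every infinite set with a binary operation extends to a model of $\Tbin$ of the same size.

In the remaining classes the role of the $\theta$ function symbols is taken over by a parameter.

\begin{definition}\label{param}
A class $\K$, with a given notion of embedding, \emph{has parametrised graphs} if we can assign to each $M\in\K$ and $w\in M$ an equivalence relation $\sim_w$ and a binary relation $R_w$ on $M$, subject to the following three clauses.
\begin{enumerate}
\item If $x\sim_w z$ and $x'\sim_w z'$, then $R_w(x,x')\iff R_w(z,z')$.
\item If $f$ is an embedding, then $x\sim_w x'$ implies $f(x)\sim_{f(w)}f(x')$, and $R_w(x,x')\iff R_{f(w)}(f(x),f(x'))$.
\item Let $G$ be a graph on $\lambda$, let $|I|\le\lambda$, and let $\mathcal C\subseteq{}^I\lambda$ have size at most $\lambda$. Then some $M\in\K$ of size at most $\lambda$ has elements $w_\xi$ for $\xi\in I$ and $x_a$ for $a\in\mathcal C$ such that:
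\begin{itemize}
\item if $a(\xi)=a'(\xi)$, then $x_a\sim_{w_\xi}x_{a'}$;
\item if $a(\xi)\ne a'(\xi)$, then $R_{w_\xi}(x_a,x_{a'})\iff\{a(\xi),a'(\xi)\}\in G$.
\end{itemize}
\end{enumerate}
\end{definition}

\begin{lemma}\label{examples}
The classes of sets with a binary operation, groups and Boolean algebras have parametrised graphs. If $\theta>\omega$, so does the class of Banach spaces.
\end{lemma}

\begin{pf}{examples}
For the three algebraic classes, clauses (1) and (2) will be immediate from the definitions. Fix $G$, $I$ and $\mathcal C$ as in clause (3).

\emph{Binary operations.} Let $x\sim_w x'$ mean $xw=x'w$, and let $R_w(x,x')$ mean $(xw)(x'w)=xw$. Let $M$ be the disjoint union of $\lambda$, $\setof{w_\xi}{\xi\in I}$ and $\setof{x_a}{a\in\mathcal C}$. Put $x_aw_\xi=a(\xi)$. For $\eta,\eta'<\lambda$, let their product be $\eta$ if $\{\eta,\eta'\}\in G$, and $\eta'$ otherwise. Define the other products arbitrarily.

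\emph{Groups.} Write $[x,w]=xwx^{-1}w^{-1}$. Let $x\sim_w x'$ mean $[x,w]=[x',w]$, and let $R_w(x,x')$ mean that $[x,w]$ and $[x',w]$ commute.

Let $H$ have generators $y_\eta$ for $\eta<\lambda$, with relations saying that $y_\eta$ and $y_{\eta'}$ commute when $\{\eta,\eta'\}\in G$. Two distinct non-adjacent generators do not commute, since $H$ maps onto the free group on them. Work in the semidirect product $H^{I\times2}\rtimes\mathrm{Sym}(I\times2)$. Let $w_\xi$ be the transposition of $(\xi,0)$ and $(\xi,1)$. Let $x_a\in H^{I\times 2}$ have value $y_{a(\xi)}$ at $(\xi,0)$ and value $1$ at $(\xi,1)$, for each $\xi\in I$.

Then $[x_a,w_\xi]$ has value $y_{a(\xi)}$ at $(\xi,0)$, value $y_{a(\xi)}^{-1}$ at $(\xi,1)$, and value $1$ elsewhere. So the subgroup generated by the $w_\xi$ and the $x_a$ satisfies clause (3).

\emph{Boolean algebras.} Let $x\sim_w x'$ mean $x\wedge w=x'\wedge w$, and let $R_w(x,x')$ mean $x\wedge x'\wedge w=0$. Let $\Omega$ be the set of independent sets of $G$, and put
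\[
W_\xi=\{\xi\}\times\Omega,\qquad X_a=\setof{(\xi,s)\in I\times\Omega}{a(\xi)\in s}.
\]
Two distinct vertices lie in a common independent set exactly when they are not adjacent. So the algebra generated by these subsets of $I\times\Omega$ satisfies clause (3), with $w_\xi=W_\xi$ and $x_a=X_a$.

\emph{Banach spaces.} Define
\[
d_w(x)=\lim_{t\to0^+}\frac{\|w+tx\|-\|w\|}{t},\qquad p_w(x)=\max(d_w(x),d_w(-x)).
\]
By convexity of the norm, $d_w$ exists and is sublinear. So $p_w$ is a seminorm, and it is preserved by linear isometries. Let $x\sim_w x'$ mean $p_w(x-x')=0$, and let $R_w(x,x')$ mean $p_w(x+x')\le1$. Clauses (1) and (2) follow.

Let $w_\xi$ and $x_a$ be the characteristic functions of the sets $W_\xi$ and $X_a$ above. Let $M$ be their closed linear span in $\ell_\infty(I\times\Omega)$. It has size at most $\lambda^{\aleph_0}=\lambda$. If $t>0$ and $t\|x\|\le1/2$, then
\[
\|w_\xi+tx\|=1+t\sup_{s\in\Omega}x(\xi,s).
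\]
Hence $p_{w_\xi}(x)=\sup_{s\in\Omega}|x(\xi,s)|$. If $a(\xi)=a'(\xi)$, then $p_{w_\xi}(x_a-x_{a'})=0$. Otherwise $p_{w_\xi}(x_a+x_{a'})$ is $1$ or $2$, according as $a(\xi)$ and $a'(\xi)$ are adjacent or not.
\end{pf}

\section{Proof that there are no universal models}\label{proofs}

\begin{proposition}\label{simple}
Suppose $(*)_\mu$ holds and $\lambda\nrightarrow[\lambda]^2_\mu$. Then there is no jointly universal family of at most $\lambda$ models of $T_\theta$.
\end{proposition}

\begin{pf}{simple}
Suppose $\X$ is such a family. We may assume that the universes of its members are pairwise disjoint subsets of $\lambda$. Let $R$ be the union of their graph relations, and let $G$ be given by Lemma \ref{graph} with $R_w=R$ for all $w$. Let
\[
\B=\setof{\tupof{F^X_i(p)}{i<\theta}}{X\in\X,\ p\in P^X},
\]
and let $\A$ be given for $\B$ by $(*)_\mu$.

Define a structure $Y$ by $(Q^Y,R^Y)=(\lambda,G)$, $P^Y=\A$ and $F_i^Y(a)=a(i)$. As $Y$ extends to a model of $T_\theta$ of size $\lambda$, there is an embedding $f$ of $Y$ into some $X\in\X$. By the choice of $G$, the restriction of $f$ to $Q^Y=\lambda$ is ascending. But for every $a\in\A$
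\[
\tupof{f(a(i))}{i<\theta}=\tupof{F^X_i(f(a))}{i<\theta}\in\B,
\]
contradicting the choice of $\A$.
\end{pf}

For parametrised graphs there is one further difficulty. The images of $\theta$ many parameters can be chosen in $2^\mu$ ways, which is too many to put into $\B$. We deal with this by supplying $\theta^+$ parameters and selecting $\theta$ of them after the embedding is given.

\begin{proposition}\label{general}
Suppose $(*)_\mu$ holds, $\lambda\nrightarrow[\lambda]^2_\mu$, and $\K$ has parametrised graphs. Then there is no jointly universal family of at most $\lambda$ members of $\K$.
\end{proposition}

\begin{pf}{general}
Suppose $\X$ is such a family, again with pairwise disjoint universes contained in $\lambda$. For $w$ in a member of $\X$, regard $R_w$ as a relation on $\lambda$; for other $w<\lambda$ let $R_w$ be empty. Let $G$ be given by Lemma \ref{graph}. For $x$ and $w$ in the same member of $\X$, let $r_w(x)$ be the least ordinal in the $\sim_w$-class of $x$.

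Let $\mathcal Z$ be the set of $z\in{}^\theta\lambda$ whose range is contained in some $\pi_\delta[\mu_j]$, where $0<\delta<\lambda$ and $j<\theta$. As $\mu$ is a strong limit, $|\mathcal Z|=\lambda$. Let $\B$ consist of the sequences
\[
\tupof{r_{z(i)}(x)}{i<\theta},
\]
where $z\in\mathcal Z$, and $x$ and all the $z(i)$ lie in one member of $\X$. Let $\A$ be given for $\B$ by $(*)_\mu$.

Put $I=\theta^+$. For $a\in\A$ and an injection $u:\theta\to I$, define $a^u\in{}^I\lambda$ by $a^u(u(i))=a(i)$, with value $0$ off the range of $u$. For $\eta<\lambda$ let $\bar\eta\in{}^I\lambda$ be the constant function with value $\eta$. The set $\mathcal C$ of all the $a^u$ and all the $\bar\eta$ has size $\lambda$. Apply clause (3) of Definition \ref{param} to $G$, $I$ and $\mathcal C$. This gives $M\in\K$ with its elements $w_\xi$ and $x_c$, and there is an embedding $f$ of $M$ into some $X\in\X$.

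The ordinals $f(w_\xi)$, for $\xi\in I$, lie below some $\delta<\lambda$, and $\delta$ is the union of the $\theta$ sets $\pi_\delta[\mu_j]$. So there are $j<\theta$ and an injection $u:\theta\to I$ such that $f(w_{u(i)})\in\pi_\delta[\mu_j]$ for all $i<\theta$. Let $z(i)=f(w_{u(i)})$, so that $z\in\mathcal Z$. Define
\[
f_i(\eta)=r_{z(i)}(f(x_{\bar\eta}))\qquad(i<\theta,\ \eta<\lambda).
\]
By the three clauses of Definition \ref{param}, for $\eta<\eta'$ we have
\[
R_{z(i)}(f_i(\eta),f_i(\eta'))\iff R_{w_{u(i)}}(x_{\bar\eta},x_{\bar\eta'})\iff\{\eta,\eta'\}\in G.
\]
So each $f_i$ is ascending.

Now let $a\in\A$ and $i<\theta$, and put $\eta=a(i)$. The functions $a^u$ and $\bar\eta$ agree at $u(i)$. Hence $f(x_{a^u})\sim_{z(i)}f(x_{\bar\eta})$, and therefore $f_i(a(i))=r_{z(i)}(f(x_{a^u}))$. It follows that $\tupof{f_i(a(i))}{i<\theta}\in\B$ for every $a\in\A$, contradicting the choice of $\A$.
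\end{pf}

\begin{theorem}\label{main}
Suppose $\mu$ is a strong limit singular cardinal of uncountable cofinality $\theta$, and $\mu^+\nrightarrow[\mu^+]^2_\mu$. The following are equivalent.
\begin{enumerate}
\item $2^\mu=\mu^+$.
\item $T_\theta$ has a universal model of size $\mu^+$.
\item $\Tbin$ has a universal model of size $\mu^+$.
\item There is a universal group of size $\mu^+$.
\item There is a universal Boolean algebra of size $\mu^+$.
\item There is an isometrically universal Banach space of density $\mu^+$.
\end{enumerate}
\end{theorem}

\begin{pf}{main}
If (1) holds then $\lambda^{<\lambda}=\lambda$. Statements (2)--(5) follow from the classical constructions of saturated and homogeneous-universal models \cite{CK}. For (6), let $K$ be the Stone space of a universal Boolean algebra of size $\lambda$. Every compact Hausdorff space of weight at most $\lambda$ is a continuous image of a zero-dimensional one of weight at most $\lambda$, and hence of $K$. Applying this to dual balls shows that every Banach space of density at most $\lambda$ embeds isometrically into $C(K)$.

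If (1) fails, then $(*)_\mu$ holds by Theorem \ref{escape}. Proposition \ref{simple} refutes (2). Proposition \ref{general} and Lemma \ref{examples} refute (3)--(6); for (3), note that a universal model of $\Tbin$ would be universal among sets with a binary operation.
\end{pf}

\begin{corollary}\label{models}
Suppose $\mu$ is a strong limit singular cardinal of uncountable cofinality with $2^\mu>\mu^+$. Suppose also that one of the following holds:
\begin{itemize}
\item $\mu$ is below the first weakly inaccessible cardinal;
\item $\mu^+$ has a non-reflecting stationary subset;
\item the universe is a $\mu^+$-cc generic extension of a model in which $\mu$ is regular.
\end{itemize}
Then, for each of the five classes in Theorem \ref{main}, every jointly universal family in $\mu^+$ has at least $\mu^{++}$ members.
\end{corollary}

\begin{pf}{models}
The colouring exists by Theorem \ref{known} and Observation \ref{ccext}. Now apply Theorem \ref{escape}, Lemma \ref{examples}, and Propositions \ref{simple} and \ref{general}.
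\end{pf}

The third alternative covers the Radin extensions of \cite{CDMMS} and the Magidor extensions of \cite{PS}. In the latter there is a universal graph on $\mu^+$, while the simple theory $T_\theta$, of size $\theta<\mu$, has no universal model there. Corollary \ref{models} shows that no other preparation of the ground model can change this. For countable cofinality we have a countable example.

\begin{theorem}\label{countable}
Let $U$ be a normal measure on $\kappa$ whose ultrapower map $j$ satisfies $\cf(j(\kappa))>\kappa^+$. After Prikry forcing with $U$, neither the countable simple theory $T_\omega$ nor $\Tbin$ has a universal model of size $\kappa^+$. There is also no universal group and no universal Boolean algebra of size $\kappa^+$.
\end{theorem}

\begin{pf}{countable}
In the extension $(*)_\kappa$ holds by Proposition \ref{prikrystar}, and the colouring exists by Observation \ref{ccext}. Apply Propositions \ref{simple} and \ref{general}, together with Lemma \ref{examples}.
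\end{pf}

By Observation \ref{ppoint}, Theorem \ref{countable} applies to the Prikry extensions of \cite{PS}, in which there is a universal graph on $\kappa^+$.

\end{document}
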